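\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{hyp}{Hypotheses}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Well-posedness for differential inclusions with time-dependent maximal monotone relations}
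\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Trostorff proved that the inclusion $(u,f)\in\dt\cM+\cN+\cA$ is well-posed in a weighted $L_2$-space if the maximal monotone relation $\cA$ commutes with time translations. We keep his assumptions on $\cM$ and $\cN$ and replace the translation invariance by a one-sided Parseval inequality. This admits moving domains, moving convex constraints, and boundary conditions which are only measurable in time. If $\cM$ ranges over the time-invariant operators, an inequality of this kind is both necessary and sufficient. Counterexamples show that a Lipschitz bound in Vladimirov's pseudo-distance does not suffice, and that the closure of the sum is in general too small to contain the solutions.
\medskip

\noindent\textbf{Keywords:} differential inclusions, time-dependent domains, maximal monotone relations, enlargements
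\medskip

\noindent\textbf{2020 MSC:} 34G25, 47H05, 35F60

\section{Introduction}

The Hilbert space approach to evolutionary equations goes back to Picard \cite{Pic}. It was carried over to inclusions with time-dependent coefficients in \cite{TW}, and to linear equations with general space-time coefficients in \cite{Wau}. Both developments were joined by Trostorff \cite{Tro}, who studied
\begin{equation}\label{prob}
(u,f)\in\dt\cM+\cN+\cA .
\end{equation}
Here $\cM$, $\cN$ and the commutator of $\cM$ with $\dt$ are bounded, $\dt\cM+\cN$ is $c$-monotone, and $\cA$ is maximal monotone. By \cite[Theorem 3.1]{Tro}, the closure of the relation in \eqref{prob} is $c$-maximal monotone, provided that $\cA$ is invariant under time translations. This proviso excludes time-dependent boundary conditions and constraints. Our aim is to remove it.

For $\cM=1$ there are several theories of time-dependent relations. Crandall and Pazy \cite{CP} impose a condition on the resolvents which keeps the closure of the domain fixed. Moreau \cite{Mor} and Kenmochi \cite{Ken} treat moving convex sets and convex functionals. Vladimirov \cite{Vla} measures the variation of the relation by a pseudo-distance, and Kunze and Monteiro Marques \cite{KM} combine this with a growth bound on the minimal section; see also \cite{CIT} for finite dimensions. Nakajima \cite{Nak} extends Kenmochi's approach to fractional derivatives. These works concern particular operators $\cM$, for which they give more regular solutions than we do. In the linear case, commutator conditions for sums of m-accretive operators were given by Picard, Trostorff and Waurick \cite{PTW}, and the linear part of Theorem~\ref{thm:res} is close to their work.

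We prove well-posedness for all $\cM,\cN$ admitted in \cite{Tro} under one condition on $\cA$ alone (Theorem~\ref{thm:main}). The solutions are the limits of those of the Yosida-regularised problems. The condition holds, for instance, if
\begin{itemize}
\item the resolvents of $\cA$ are uniformly Lipschitz-continuous in time;
\item $\cA$ is a subdifferential satisfying a condition of Kenmochi's type;
\item the minimal section of $\cA$ is bounded on bounded sets and the domain moves at finite speed, whatever the remaining time dependence is.
\end{itemize}
The first case contains \cite[Theorem 3.1]{Tro} with its original conclusion. Theorem~\ref{thm:iff} determines exactly the relations which are admissible for all time-invariant $\cM$. For time-dependent $\cM$ we do not obtain an exact characterisation: our necessary and our sufficient condition differ in the way in which one integral is summed.

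Our tools are known. We use the convex representations of Fitzpatrick \cite{Fit} and Penot \cite{Pen}, and the minimax approach to monotonicity of Simons \cite{Sim}. Our notion of a sum is a variant of the extended sum of Revalski and Th\'era \cite{RT}. Sums defined through Yosida approximations are due to Attouch, Baillon and Th\'era \cite{ABT}. Lemma~\ref{lem:comp} has the form of the compatibility conditions used for weak solutions of variational inequalities in \cite{Lio}.

Section 2 fixes the setting and Section 3 contains the main result. In Section 4 we verify its hypothesis for the classes above, and in Section 5 we discuss optimality. Section 6 treats acoustic waves with a time-dependent nonlinear boundary condition.

\section{Preliminaries}

Let $H$ be a real or complex Hilbert space and fix $\rho>0$. We put $X\coloneqq L_{2,\rho}(\R;H)=L_2(\R,\e^{-2\rho t}\dd t;H)$. The norm is $|\cdot|$, and $\ip{\cdot,\cdot}$ always denotes the \emph{real part} of the inner product. The derivative $\dt$ is normal and boundedly invertible on $X$ with $\dt^*=2\rho-\dt$, see \cite[Section 2]{Tro}. Its domain $V$ carries the norm $|u|_1\coloneqq|\dt u|$. The dual space $V'$ is the completion of $X$ with respect to $|v|_{-1}\coloneqq|\dt^{-1}v|$.

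The translations $\tau_su\coloneqq u(\cdot+s)$ form the group generated by $\dt$, and $\ip{\tau_su,\tau_sv}=\e^{2\rho s}\ip{u,v}$. We have $u\in V$ if and only if $|\tau_hu-u|=O(h)$ as $h\to0+$. For $\eps>0$ let
\[
K_\eps=K_\eps^-\coloneqq(1+\eps\dt)^{-1},\qquad K_\eps^+\coloneqq K_\eps^* .
\]
These contractions converge strongly to $1$ as $\eps\to0+$, and they map $V'$ to $X$ and $X$ to $V$. With $k_\eps^-(s)\coloneqq\eps^{-1}\e^{-s/\eps}$ and $k_\eps^+(s)\coloneqq\e^{-2\rho s}k_\eps^-(s)$ we have
\begin{equation}\label{K}
K_\eps^\pm=\int_0^\infty k_\eps^\pm(s)\tau_{\pm s}\dd s,\qquad K_\eps^++K_\eps^-=2(1+\eps\rho)K_\eps^*K_\eps .
\end{equation}

\begin{lem}\label{lem:av}
Let $s_0>0$ and let the paths $\xi_\eps:[0,s_0]\to X$ be uniformly bounded and uniformly Lipschitz-continuous. Then
\[
\bar\xi_\eps^\pm\coloneqq\int_0^{s_0}k_\eps^\pm(s)\tau_{\pm s}\xi_\eps(s)\dd s
\]
lies in $V$, and $\bar\xi_\eps^\pm-K_\eps^\pm\xi_\eps(0)\rightharpoonup0$ in $V$ as $\eps\to0+$.
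\end{lem}

\begin{proof}
For constant paths the difference equals $-\eps k_\eps^\pm(s_0)\tau_{\pm s_0}K_\eps^\pm\xi_\eps(0)$, which is $O(\eps^{-1}\e^{-s_0/\eps})$ in $V$. So we may assume that $\xi_\eps(0)=0$. Then $|\bar\xi_\eps^\pm|=O(\eps)$, and integration by parts yields
\[
\pm\dt\bar\xi_\eps^\pm=k_\eps^\pm(s_0)\tau_{\pm s_0}\xi_\eps(s_0)-\int_0^{s_0}\tau_{\pm s}(k_\eps^\pm\xi_\eps)'(s)\dd s .
\]
This is bounded in $X$, since $\int_0^\infty(k_\eps^\pm+s|(k_\eps^\pm)'|)\dd s\le2$.
\end{proof}

From now on $\cA\subseteq X\times X$ is maximal monotone, $J_\lambda\coloneqq(1+\lambda\cA)^{-1}$ and $\cA_\lambda\coloneqq(1-J_\lambda)/\lambda$. A relation $\mathcal T$ is called $c$-(maximal) monotone if $\mathcal T-c$ is (maximal) monotone. We use the following facts from \cite{Bre}. For $c>0$, a $c$-monotone relation is $c$-maximal monotone if and only if it is onto. Maximal monotone relations are sequentially strong-weak closed, and they remain maximal if a monotone Lipschitz-continuous mapping on $X$ is added. The mapping $J_\lambda$ is nonexpansive, and $\cA_\lambda$ is monotone with Lipschitz constant $1/\lambda$. Finally, $\overline{\dom\cA}$ is convex and $J_\lambda u\to u$ on this set as $\lambda\to0+$.

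The function
\[
\gamma(x,y)\coloneqq\sup_{(p,q)\in\cA}\ip{q-y,x-p}\qquad(x,y\in X)
\]
vanishes on $\cA$. Its sublevel sets are the usual enlargements of $\cA$.

\begin{lem}\label{lem:gap}
For all elements of $X$ we have
\begin{gather}
\gamma(x,y)\ge|x-J_1(x+y)|^2=|y-\cA_1(x+y)|^2,\label{gap1}\\
\ip{x_1-x_2,y_1-y_2}\ge-2\gamma(x_1,y_1)-2\gamma(x_2,y_2).\label{gap2}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{gap1} take $(p,q)\in\cA$ with $p+q=x+y$. If $(x,y)$ is the midpoint of $(x_1,y_1)$ and $(x_2,y_2)$, then
\[
\ip{q-y,x-p}=\tfrac12\ip{q-y_1,x_1-p}+\tfrac12\ip{q-y_2,x_2-p}+\tfrac14\ip{x_1-x_2,y_1-y_2}.
\]
Since $\gamma(x,y)\ge0$, this gives \eqref{gap2}.
\end{proof}

\begin{defn}
Let $\cL$ be a linear operator in $X$ with $V\subseteq\dom\cL$. The \emph{extended sum} $\cL\boxplus\cA$ consists of those $(u,f)\in X\times X$ for which there are $x_n\in V$ and $y_n\in X$ with
\begin{equation}\label{ext}
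x_n\to u,\qquad\cL x_n+y_n\to f,\qquad\gamma(x_n,y_n)\to0 .
\end{equation}
Moreover, $\cC$ denotes the closed convex hull in $X\times V'\times\R$ of
\[
\{(p,q,a)\,;\,(p,q)\in\cA,\ a\ge\ip{p,q}\}.
\]
\end{defn}

We repeatedly use the following observation. Let $x\in V$, $y\in X$, $m\ge0$ and $C\in\R$. If $\ip{y,p}+\ip{q,x}\le m\ip{p,q}+C$ for all $(p,q)\in\cA$, then $\ip{y,u}+\ip{v,x}\le ma+C$ for all $(u,v,a)\in\cC$.

\section{The main result}

\begin{hyp}
Let $\cM,\cM',\cN\in L(X)$ and put $\cL\coloneqq\dt\cM+\cN$ and $\cB\coloneqq\cM'+\cN$. We consider the following conditions.
\begin{enumerate}[(a)]
\item $\cM\dt\subseteq\dt\cM-\cM'$.
\item There is $c>0$ with $\ip{\cL\varphi,\varphi}\ge c|\varphi|^2$ for all $\varphi\in C_c^\infty(\R;H)$.
\item $\displaystyle\liminf_{\eps\to0+}\ip{K_\eps u,K_\eps v}\le a$ for all $(u,v,a)\in\cC$.
\end{enumerate}
\end{hyp}

Conditions (a) and (b) are those of \cite{Tro}, and we assume them throughout. By \cite[Proposition 3.3]{Tro} they imply that $\cL$, on its maximal domain, is $c$-maximal monotone with core $C_c^\infty(\R;H)$. On $V$ we have $\cL=\cM\dt+\cB$.

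Condition (c) replaces translation invariance. If $(u,v,a)=\sum m_i(p_i,q_i,a_i)$ is a finite convex combination of the triples generating $\cC$, then
\begin{equation}\label{conv}
a-\ip{u,v}\ge\tfrac12\sum_{i,j}m_im_j\ip{p_i-p_j,q_i-q_j}\ge0 .
\end{equation}
Thus (c) asks that this inequality survive limits in $X\times V'$, where $\ip{u,v}$ has to be regularised.

\begin{thm}[Well-posedness]\label{thm:main}
Assume (a), (b) and (c). Then $\cL\boxplus\cA$ is $c$-maximal monotone and contains $\overline{\cL+\cA}$. In particular, $\cS\coloneqq(\cL\boxplus\cA)^{-1}:X\to X$ has Lipschitz constant at most $1/c$. Moreover,
\[
(\cL+\cA_\lambda)^{-1}(f)\to\cS(f)\qquad(\lambda\to0+)
\]
for each $f\in X$.
\end{thm}

We first show what the absence of a solution means.

\begin{prop}\label{prop:alt}
Assume that $(p_0,q_0,a_0)\notin\cC$ for some $(p_0,q_0)\in\cA$ and $a_0\in\R$. If $f$ is not in the range of $\cL\boxplus\cA$, then there are $\eta>0$ and $(u,v,a)\in\cC$ with
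\begin{equation}\label{obs}
a+\eta\le\ip{\cL x-f,x-u}+\ip{v,x}\qquad(x\in V).
\end{equation}
\end{prop}

\begin{proof}
For $x_i\in\dom\cL$, $y_i\in X$ and $f_i\coloneqq\cL x_i+y_i$, inequality \eqref{gap2} gives
\begin{equation}\label{stab}
c|x_1-x_2|^2\le\ip{f_1-f_2,x_1-x_2}+2\gamma(x_1,y_1)+2\gamma(x_2,y_2).
\end{equation}
Hence the last two conditions in \eqref{ext} force $(x_n)$ to converge. As $f$ is not in the range, there is therefore $\eta>0$ with
\[
\gamma(x,f-z-\cL x)+c^{-1}|z|^2>\eta\qquad((x,z)\in V\times X).
\]
The left-hand side is the supremum over $(u,v,a)\in\cC$ of
\[
G(x,z;u,v,a)\coloneqq\ip{\cL x+z-f,x-u}+\ip{v,x}-a+c^{-1}|z|^2 .
\]
This function is continuous, and it is affine in $(u,v,a)$. It is convex in $(x,z)$, because its quadratic part $\ip{\cL x,x}+\ip{z,x}+c^{-1}|z|^2$ is non-negative.

The minimax theorem \cite{Fan} says that $\min\sup=\sup\min$ for a convex-concave function on a product of convex sets, if the first set is compact and the function is lower semicontinuous on it. We apply it to the closed ball $B_n$ of radius $n$ in $V\times X$ with the weak topology. It yields $(u_n,v_n,a_n)\in\cC$ with
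\begin{equation}\label{Gn}
G(x,z;u_n,v_n,a_n)\ge\eta\qquad((x,z)\in B_n).
\end{equation}

We claim that these triples are bounded. Separate $(p_0,q_0,a_0)$ strictly from $\cC$. Since $(p_0,q_0,a)\in\cC$ for large $a$, we obtain $x_0\in V$ and $C_0\ge0$ with
\begin{equation}\label{minor}
a\ge\ip{v,x_0}-C_0(1+|u|)\qquad((u,v,a)\in\cC).
\end{equation}
Fix $N>0$. For large $n$ we may take $x=x_0+w$ with $|w|_1\le1$, and $|z|\le N$, in \eqref{Gn}. This gives
\[
\eta\le C_N+C_1|u_n|-\ip{z,u_n}+\ip{v_n,w},
\]
where $C_1$ does not depend on $N$ and neither constant depends on $n$. Choosing $N=C_1+1$ and minimising over $z$ and $w$, we find $|u_n|+|v_n|_{-1}\le C_N$. Now $(a_n)$ is bounded below by \eqref{minor}, and bounded above by \eqref{Gn} with $x=z=0$. A subsequence converges weakly to some $(u,v,a)\in\cC$, and \eqref{Gn} with $z=0$ becomes \eqref{obs}.
\end{proof}

\begin{lem}\label{lem:comp}
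Let $u\in X$ and $x_\eps\coloneqq K_\eps^*K_\eps u$. Then $\limsup_{\eps\to0+}\ip{\cL x_\eps,x_\eps-u}\le0$.
\end{lem}

\begin{proof}
We have $x_\eps\in\dom\dt^2$ and $u-x_\eps=2\eps\rho x_\eps+\eps^2\dt^*\dt x_\eps$. By the monotonicity of $\cL$,
\begin{align*}
\ip{\cM\dt x_\eps,u-x_\eps}&=2\eps\rho\ip{(\cL-\cB)x_\eps,x_\eps}+\eps^2\ip{(\cL-\cN)\dt x_\eps,\dt x_\eps}\\
&\ge-2\eps\rho\|\cB\||x_\eps|^2-\|\cN\||\eps\dt x_\eps|^2 .
\end{align*}
It remains to note that $\eps\dt x_\eps=K_\eps^*(1-K_\eps)u\to0$ and $\ip{\cB x_\eps,x_\eps-u}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (c), Proposition~\ref{prop:alt} applies with any $(p_0,q_0)\in\cA$ and $a_0<\ip{p_0,q_0}$. Suppose that \eqref{obs} holds. Inserting $x=K_\eps^*K_\eps u$ and using Lemma~\ref{lem:comp}, we get $a+\eta\le\liminf\ip{K_\eps u,K_\eps v}$, contrary to (c). So $\cL\boxplus\cA$ is onto.

By \eqref{stab}, the union of $\cL\boxplus\cA$ and $\overline{\cL+\cA}$ is $c$-monotone. Hence $\cL\boxplus\cA$ is $c$-maximal monotone and contains $\overline{\cL+\cA}$.

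Let $u\coloneqq\cS(f)$, choose $x_n,y_n$ as in \eqref{ext} and put $f_n\coloneqq\cL x_n+y_n$. Let $u_\lambda\coloneqq(\cL+\cA_\lambda)^{-1}(f)$ and $v_\lambda\coloneqq\cA_\lambda(u_\lambda)$. Since $(u_\lambda-\lambda v_\lambda,v_\lambda)\in\cA$,
\begin{align*}
\gamma(x_n,y_n)&\ge\ip{v_\lambda-y_n,x_n-u_\lambda+\lambda v_\lambda}\\
&\ge c|x_n-u_\lambda|^2-|f-f_n||x_n-u_\lambda|-\tfrac\lambda4|y_n|^2 .
\end{align*}
Letting first $\lambda\to0+$ and then $n\to\infty$, we obtain $u_\lambda\to u$.
\end{proof}

The causality criterion of \cite[Section 4]{Tro} carries over.

\begin{cor}[Causality]
Assume (c). Let $T\in\R$ and let $\chi$ be the multiplication by the indicator function of $]-\infty,T]$. Suppose that $\chi\cA$ is monotone and $\ip{\cL\varphi,\chi\varphi}\ge c|\chi\varphi|^2$ for $\varphi\in C_c^\infty(\R;H)$. Then $\chi f=\chi g$ implies $\chi\cS(f)=\chi\cS(g)$.
\end{cor}

\begin{proof}
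The inequality extends from the core to $\dom\cL$, and $\chi\cA_\lambda$ is monotone because $1=J_\lambda+\lambda\cA_\lambda$. So the difference $w$ of the regularised solutions for $f$ and $g$ satisfies $c|\chi w|^2\le\ip{f-g,\chi w}=0$. Now let $\lambda\to0+$.
\end{proof}

\section{Classes of time-dependent relations}

We begin with relations controlled by a convex functional.

\begin{prop}\label{prop:convex}
Let $\Phi:X\to\,]-\infty,\infty]$ be proper, convex and lower semicontinuous. Then (c) holds under the following two assumptions.
\begin{enumerate}[(i)]
\item There is $\Gamma:\dom\Phi\to X$, bounded on bounded sets, such that
\[
\ip{q-\Gamma(x),x-p}\le\Phi(x)-\Phi(p)\qquad(x\in\dom\Phi,\ (p,q)\in\cA).
\]
\item For each $u\in\dom\Phi$ and each sign there are $s_0>0$ and a Lipschitz-continuous path $\xi:[0,s_0]\to X$ with $\xi(0)=u$ and $\limsup_{s\to0+}\Phi(\tau_{\pm s}\xi(s))\le\Phi(u)$.
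\end{enumerate}
\end{prop}

\begin{proof}
Let $u\in\dom\Phi$ and decrease $s_0$ so that $\Phi(\tau_{\pm s}\xi(s))$ is bounded above. Let $x_\eps^\pm$ be the average $\bar\xi_\eps^\pm$ of Lemma~\ref{lem:av}, divided by $\int_0^{s_0}k_\eps^\pm=1+O(\eps)$. Since $\eps|K_\eps^\pm u|_1\to0$, that lemma and Jensen's inequality give
\[
x_\eps^\pm-K_\eps^\pm u\rightharpoonup0\text{ in }V,\qquad x_\eps^\pm\to u\text{ in }X,\qquad\limsup_{\eps\to0+}\Phi(x_\eps^\pm)\le\Phi(u).
\]
In particular, $V\cap\dom\Phi\ne\emptyset$. For $x$ in this set, (i) extends by convexity and lower semicontinuity to
\[
\ip{v,x}-a+\Phi(u)\le\Phi(x)+\ip{\Gamma(x),x-u}\qquad((u,v,a)\in\cC).
\]
Thus $(u,v,a)\in\cC$ implies $u\in\dom\Phi$, and we may insert $x=x_\eps^\pm$. We obtain $\limsup\ip{v,K_\eps^\pm u}\le a$ for both signs, and (c) follows from \eqref{K}.
\end{proof}

\begin{example}
\begin{enumerate}[(1)]
\item Assumption (i) holds for $\cA=\partial\Phi+\Gamma$, where $\partial\Phi$ is the subdifferential and $\Gamma:X\to X$ is monotone, continuous and bounded on bounded sets.

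\item Let the minimal section $\Gamma$ of $\cA$ be bounded on bounded subsets of $\dom\cA$. Then $\dom\cA$ is closed, hence convex, and (i) holds for its convex indicator function $\Phi$. In this case (ii) concerns the domain only.

\item Assumption (ii) follows from this version of Kenmochi's condition: $\Phi\ge0$, and for each $r$ there is $L$ such that, whenever $|x|+\Phi(x)\le r$ and $|h|\le1$, some $\tilde x$ satisfies
\[
|\tilde x-\tau_hx|\le L|h|,\qquad\Phi(\tilde x)\le\Phi(x)+L|h| .
\]
Indeed, take $r=|u|+\Phi(u)+1$, $h=\pm s_0/n$, $x_0=u$ and $x_{j+1}=\tilde x_j$. If $s_0$ is small, independently of $n$, then $|x_j|+\Phi(x_j)\le r$ for $j\le n$. The polygonal paths with the values $\tau_{-jh}x_j$ at $j|h|$ are uniformly Lipschitz-continuous. A subsequence converges pointwise weakly to a Lipschitz-continuous path $\xi$, and $\Phi(\tau_{\pm s}\xi(s))\le\Phi(u)+Ls$ by weak lower semicontinuity.

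\item Let $\Phi$ be the indicator function of $\{x\in X\,;\,x(t)\in C(t)\text{ a.e.}\}\ne\emptyset$, with closed convex sets $C(t)$. Suppose that the Hausdorff distance of $C(s)$ and $C(t)$ is at most $|\int_s^tg|$ for some $g\in L_{2,\rho}(\R)$. Then (3) applies, with $\tilde x(t)$ the projection of $x(t+h)$ onto $C(t)$.
\end{enumerate}
\end{example}

The next class involves neither a potential nor a growth bound. We say that $\cA$ satisfies (R) if for each $r>0$ there is $L\ge0$ with
\begin{equation}\tag{R}
|J_\lambda\tau_hz-\tau_hJ_\lambda z|\le Lh\qquad(|z|\le r,\ \lambda,h\in\,]0,1]).
\end{equation}
This is the analogue of (a) for the resolvents, and it allows $\overline{\dom\cA}$ to move. We write (R$_0$) for the same condition with the right-hand side $Lh\lambda(1+|\cA_\lambda z|)$, as in \cite{CP}. It implies (R), since $\lambda\cA_\lambda z=z-J_\lambda z$ is bounded for $|z|\le r$ and $\lambda\le1$. Translation invariant relations satisfy (R$_0$) with $L=0$. So the next theorem, together with Theorem~\ref{thm:main}, contains \cite[Theorem 3.1]{Tro}.

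\begin{thm}\label{thm:res}
Assume (R). Then (c) holds, and $(u,f)\in\cL\boxplus\cA$ if and only if there are $(x_n,f_n)\in\cL+\cA$ with $x_n\to u$ and $f_n\rightharpoonup f$. If in addition $\cA$ is linear or satisfies (R$_0$), then $\cL\boxplus\cA=\overline{\cL+\cA}$.
\end{thm}

We prepare the proof by two lemmas.

\begin{lem}\label{lem:Rc}
Condition (R) implies (c).
\end{lem}

\begin{proof}
Let $(u,v,a)\in\cC$. Then $u\in\overline{\dom\cA}$. Choose $(x,y)\in\cA$, depending on $\eps$, with $x+\eps y=K_\eps u+\eps K_\eps v$. As $\eps K_\eps v=(1-K_\eps)\dt^{-1}v\to0$, we have $x\to u$ and $\eps y\to0$. From $\ip{x-K_\eps u,y-K_\eps v}\le0$ we get
\begin{equation}\label{minty}
\ip{K_\eps u,K_\eps v}\le\ip{K_\eps^*y,u}+\ip{v,K_\eps^*x}-\ip{x,y}.
\end{equation}
Put $\mu\coloneqq(1+|y|)^{-1}$ and $z\coloneqq x+\mu y$. For $s\in[0,1]$ let
\[
\xi(s)\coloneqq\tau_{-s}J_\mu\tau_sz,\qquad\zeta(s)\coloneqq\tau_{-s}\cA_\mu\tau_sz=y-(\xi(s)-x)/\mu .
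\]
Then $\xi(0)=x$. Since $|z|\le|x|+1$, condition (R) applied to $\tau_sz$ shows that $\xi$ is Lipschitz-continuous, uniformly in $\eps$. As $(\tau_s\xi(s),\tau_s\zeta(s))\in\cA$, monotonicity gives
\[
\ip{\tau_s\zeta(s),p}+\ip{q,\tau_s\xi(s)}\le\e^{2\rho s}\ip{\xi(s),\zeta(s)}+\ip{p,q}\qquad((p,q)\in\cA).
\]
We integrate against $k_\eps^+$ over $[0,1]$. Because $\bar\xi_\eps^+\in V$, the result extends to $\cC$:
\[
\ip{\bar\zeta_\eps^+,u}+\ip{v,\bar\xi_\eps^+}\le\int_0^1k_\eps^-(s)\ip{\xi(s),\zeta(s)}\dd s+a\int_0^1k_\eps^+(s)\dd s .
\]
Here $\bar\zeta_\eps^+$ differs from $K_\eps^*y$, and the first integral from $\ip{x,y}$, by $O(\eps(1+|y|))=o(1)$. Moreover, $\ip{v,\bar\xi_\eps^+-K_\eps^*x}\to0$ by Lemma~\ref{lem:av}. So the right-hand side of \eqref{minty} is at most $a+o(1)$.
\end{proof}

\begin{lem}\label{lem:angle}
Assume (R). Put $\kappa\coloneqq0$ if (R$_0$) holds and $\kappa\coloneqq1$ otherwise. For each $r>0$ there is $L$ such that all $(x,y)\in\cA\cap(V\times V)$ with $|x|\le r$ satisfy
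\[
\ip{\dt x,\dt y}\ge-\kappa L|y|_1-L(1+|y|)|x|_1 .
\]
\end{lem}

\begin{proof}
Let $0<\mu\le(1+|y|)^{-1}$ and $d\coloneqq J_\mu\tau_h(x+\mu y)-\tau_hx$. Then $(\tau_hx+d,\tau_hy-d/\mu)\in\cA$. Comparison with $(x,y)$ yields
\[
\ip{\tau_hx-x,\tau_hy-y}\ge-|d||\tau_hy-y|-\mu^{-1}|d||\tau_hx-x| .
\]
If $\kappa=1$, take $\mu=(1+|y|)^{-1}$ and use $|d|\le Lh$. If $\kappa=0$, use $|d|\le Lh\mu(1+|y|)$ and let $\mu\to0+$. Then divide by $h^2$ and let $h\to0+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
By Lemma~\ref{lem:Rc} and Theorem~\ref{thm:main}, $\cL\boxplus\cA$ is maximal monotone and contains $\cL+\cA$. So it contains all the limits in question.

Conversely, let $(u,f)\in\cL\boxplus\cA$. Take $L$ from Lemma~\ref{lem:angle} for $r=|u|+1$. As in \cite{Tro}, we pass to the auxiliary operator $\cL_\delta\coloneqq\cL-\cB+\delta$, which equals $\cM\dt+\delta$ on $V$. We choose
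\[
\delta\coloneqq\|\cB\|+\|\cN\|+1+2L^2\|\cM\|^2 .
\]
Then $\cL_\delta$ satisfies (a) and (b), and $(u,g)\in\cL_\delta\boxplus\cA$ for $g\coloneqq f+(\delta-\cB)u$. Put
\[
g_\lambda\coloneqq K_{\sqrt\lambda}\,g,\quad u_\lambda\coloneqq(\cL_\delta+\cA_\lambda)^{-1}(g_\lambda),\quad x_\lambda\coloneqq J_\lambda u_\lambda,\quad y_\lambda\coloneqq\cA_\lambda u_\lambda\qquad(\lambda\le1).
\]
We have $g_\lambda\to g$ and $\sqrt\lambda|g_\lambda|_1=|g-g_\lambda|\to0$. Theorem~\ref{thm:main} gives $u_\lambda\to u$. As $u\in\overline{\dom\cA}$ by \eqref{gap1}, also $x_\lambda\to u$ and $\lambda y_\lambda\to0$.

Next we show that $u_\lambda,y_\lambda\in V$ for fixed $\lambda$. On a bounded subset of $X$, (R) gives $|\cA_\lambda\tau_hw-\tau_h\cA_\lambda w|\le L'h/\lambda$. Taking difference quotients, we see that $w\in V$ implies $\cA_\lambda w\in V$ and $\ip{\dt\cA_\lambda w,\dt w}\ge-L'|w|_1/\lambda$. For $\nu>0$ the equation
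\[
\nu\dt^*\dt w_\nu+\cL_\delta w_\nu+\cA_\lambda w_\nu=g_\lambda
\]
has a solution $w_\nu\in V$, since its left-hand side is strongly monotone and Lipschitz-continuous from $V$ to $V'$. The equation shows that $w_\nu\in\dom\dt^2$ and $c|w_\nu|\le|g_\lambda-\cA_\lambda0|$. Testing with $\dt^*\dt w_\nu$, we get
\[
\nu|\dt^*\dt w_\nu|^2+(\delta-\|\cN\|)|w_\nu|_1^2\le(|g_\lambda|_1+L'/\lambda)|w_\nu|_1 .
\]
So $(w_\nu)$ is bounded in $V$, and $\nu\dt^*\dt w_\nu\to0$ in $X$ as $\nu\to0+$. Hence $w_\nu\to u_\lambda$, and therefore $u_\lambda,y_\lambda,x_\lambda\in V$.

Now $\cM\dt u_\lambda=g_\lambda-\delta u_\lambda-y_\lambda\in V$, so that $\dt u_\lambda\in\dom\cL$. Let $P\coloneqq|u_\lambda|_1$ and $Q\coloneqq|y_\lambda|_1$. For small $\lambda$ we have $|x_\lambda|\le r$ and $1+|y_\lambda|\le C+\|\cM\|P$, with $C$ independent of $\lambda$. We differentiate the equation and test with $\dt u_\lambda=\dt x_\lambda+\lambda\dt y_\lambda$. By Lemma~\ref{lem:angle},
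\[
(\delta-\|\cN\|)P^2+\lambda Q^2\le|g_\lambda|_1P+\kappa LQ+L(C+\|\cM\|P)(P+\lambda Q).
\]
The last term is at most $2L^2C^2+2L^2\|\cM\|^2P^2+\frac12P^2+\frac12\lambda Q^2$. By the choice of $\delta$,
\[
(\lambda Q)^2\le2\kappa L\,\lambda Q+\lambda|g_\lambda|_1^2+4\lambda L^2C^2 .
\]
Thus $\limsup|\lambda y_\lambda|_1\le2\kappa L$. It follows that $\lambda y_\lambda\to0$ weakly in $V$, and strongly if $\kappa=0$. Consequently,
\[
\cL x_\lambda+y_\lambda=g_\lambda-\cL_\delta(\lambda y_\lambda)+(\cB-\delta)x_\lambda
\]
tends to $f$ weakly, and strongly if $\kappa=0$. Finally, if $\cA$ is linear, then $\cL+\cA$ is a subspace, whose weak and strong closures agree.
\end{proof}

\section{Optimality}

In this section $H$ is complex. Let $\hat u$ be the unitary Fourier transform of $\e^{-\rho t}u$, so that $\dt$ becomes the multiplication by $\ii\sigma+\rho$. For $(u,v)\in X\times V'$ the function $\theta_{u,v}(\sigma)\coloneqq\ip{\hat u(\sigma),\hat v(\sigma)}_H$ is locally integrable, and (c) reads
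\[
\liminf_{\eps\to0+}\int_\R\frac{\theta_{u,v}(\sigma)}{|1+\eps(\ii\sigma+\rho)|^2}\dd\sigma\le a\qquad((u,v,a)\in\cC).
\]
Replacing these means by the lower integral gives an exact criterion.

\begin{thm}[Characterisation]\label{thm:iff}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\int_\R\vartheta\le a$ for all $(u,v,a)\in\cC$ and all integrable $\vartheta\le\theta_{u,v}$.
\item Let $H_1$ be any complex Hilbert space, possibly $\{0\}$. Then $\cL\boxplus(\cA\oplus0)$ is $c$-maximal monotone for all $\cM,\cN$ on $L_{2,\rho}(\R;H\oplus H_1)$ which satisfy (b), and (a) with $\cM'=0$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $\cC$ for $\cA\oplus0$ consists of the triples $((u,w),(v,0),a)$ with $(u,v,a)\in\cC$ and $w\in L_{2,\rho}(\R;H_1)$.

(i)$\Rightarrow$(ii). Condition (i) passes to $\cA\oplus0$, so we may assume that $H_1=\{0\}$. By \eqref{stab} it suffices to show that $\cL\boxplus\cA$ is onto. Proposition~\ref{prop:alt} applies by (i) and Parseval's identity. Suppose that \eqref{obs} holds and write $\theta=\theta_{u,v}$. For a bounded Borel set $E$ let $x$ be given by $\hat x=\chi_E\hat u$. As $\cM$ commutes with the spectral projections of $\dt$, we have $\ip{\dt\cM x,x-u}=0$. Thus
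\[
a+\eta\le\ip{\cN x-f,x-u}+\int_E\theta .
\]
The choice $E=\{\theta<0\}\cap[-n,n]$ shows that the negative part $\theta_-$ is integrable. The choice $E=[-n,n]$ then shows that $\vartheta\coloneqq\chi_{[-n,n]}\theta_+-\theta_-$ violates (i) for large $n$.

(ii)$\Rightarrow$(i). Let $(u,v,a)$ and $\vartheta$ be as in (i). Take $H_1=\mathbb C$ and define $w,g\in L_{2,\rho}(\R)$ by
\[
\hat w\coloneqq\frac{|\hat v|_H}{|\ii\sigma+\rho|}+|\vartheta|^{1/2}+\e^{-|\sigma|},\qquad\hat g\coloneqq\vartheta/\hat w .
\]
Put $U\coloneqq(u,w)$ and $W\coloneqq(v,-g)$. Let $(\cdot|\cdot)$ be the inner product of $H\oplus\mathbb C$, linear in the second argument. Pointwise in $\sigma$ we have $\operatorname{Re}(\hat U|\hat W)=\theta_{u,v}-\vartheta\ge0$ and $|\hat W|\le(1+1/\rho)|\ii\sigma+\rho||\hat U|$. The operators
\[
T(\sigma)z\coloneqq\frac{(\hat U|z)\hat W-(\hat W|z)\hat U}{|\hat U|^2}+\frac{(\hat W|\hat U)(\hat U|z)\hat U}{|\hat U|^4}
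\]
are monotone and satisfy $T\hat U=\hat W$ and $\|T\|\le3|\hat W|/|\hat U|$. Let $\cM$ be the bounded Fourier multiplier with symbol $T(\sigma)^*/(\ii\sigma+\rho)$, and let $\cN=1$. Then (a) and (b) hold with $\cM'=0$ and $c=1$, and $\ip{\dt\cM x,U}=\ip{W,x}$ for $x\in\dom\dt$.

By (ii) there are $x_n,y_n$ as in \eqref{ext} with $x_n\to x$ for some $x$ and $F_n\coloneqq\cL x_n+y_n\to U+(0,g)$. The inequality defining $\gamma$ extends to the triple $(U,(v,0),a)$, and so
\begin{align*}
a+\gamma(x_n,y_n)&\ge\ip{(v,0),x_n}-\ip{y_n,x_n-U}\\
&=\ip{(0,g),x_n}+\ip{\dt\cM x_n,x_n}+\ip{x_n-F_n,x_n-U}.
\end{align*}
The middle term is non-negative. In the limit we get $a\ge|x-U|^2+\ip{g,w}\ge\int_\R\vartheta$.
\end{proof}

In the following examples $\zeta\in C_c^\infty(\R)$ satisfies $|\zeta|=1$, we take $0<h\le1$, and $C$ denotes varying constants.

\begin{example}[Weaker continuity in time does not suffice]\label{ex:vla}
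Let $\omega$ be a concave increasing modulus of continuity with $\omega(h)/h\to\infty$ as $h\to0+$. We construct an affine $\cA$ which satisfies (R) with $\omega(h)$ in place of $h$, as well as the Lipschitz condition of Vladimirov's type
\begin{equation}\label{vla}
\ip{\tau_hy-q,\tau_hx-p}\ge-Ch(1+|y|+|q|)\qquad((x,y),(p,q)\in\cA).
\end{equation}
Nevertheless, $\cL\boxplus\cA=\emptyset$ for a constant positive definite $\cM$.

Choose $\nu_1\ge2$ and $\nu_{n+1}\ge\nu_n^2$ with $\sum_n(\nu_n\omega(1/\nu_n))^{-1}<\infty$. Let $H=\ell_2\oplus\ell_2$, $b_n\coloneqq\nu_n^{-1}\e^{\ii\nu_nt}\zeta$ and $b\coloneqq((b_n)_n,0)$. We put
\[
A_0\coloneqq\operatorname{diag}(\nu_n^2)\oplus\operatorname{diag}(-\ii\nu_n),\quad\cA x\coloneqq A_0(x-b),\quad\cM\coloneqq\begin{pmatrix}2&1\\1&1\end{pmatrix},\quad\cN\coloneqq0 .
\]
Then $\cA$ is maximal monotone, and by concavity
\[
|\tau_hb_n-b_n|\le C\min\{h,1/\nu_n\}\le\frac{C\omega(h)}{\nu_n\omega(1/\nu_n)} .
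\]
Hence $|J_\lambda\tau_hz-\tau_hJ_\lambda z|=|(1-(1+\lambda A_0)^{-1})(\tau_hb-b)|\le C\omega(h)$.

For \eqref{vla}, let $(w_n)_n$ be the first component of $\tau_h(x-b)-(p-b)$. The left-hand side equals $\sum_n\nu_n^2(|w_n|^2+\ip{w_n,\tau_hb_n-b_n})$. The terms with $\nu_n^2h\le1$ add up to at least $-Ch^2\sum_{\nu_n^2h\le1}\nu_n^2\ge-Ch$. All remaining indices except the first satisfy $1/\nu_n<h$. So the corresponding part of $\tau_hb-b$ has norm at most $Ch$, and these terms add up to at least $-Ch|\tau_hy-q|$.

Suppose that $((u,v),(f,g))\in\cL\boxplus\cA$. By \eqref{gap1}, the equations
\[
\dt(2u_n+v_n)+\nu_n^2(u_n-b_n)=f_n,\qquad\dt(u_n+v_n)-\ii\nu_nv_n=g_n
\]
hold in the sense of distributions. Let a tilde denote multiplication by $\e^{-\ii\nu_nt}$. Then
\[
(\nu_n^{-1}\dt+\ii)(2\tilde u_n+\tilde v_n)+\nu_n\tilde u_n-\zeta=\nu_n^{-1}\tilde f_n,\qquad\dt(\tilde u_n+\tilde v_n)+\ii\nu_n\tilde u_n=\tilde g_n .
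\]
The four sequences with a tilde tend to $0$ in $L_{2,\rho}(\R)$. So $\nu_n\tilde u_n$ converges in the sense of distributions both to $\zeta$ and to $0$, which is absurd.
\end{example}

\begin{example}[The closure is too small]
We construct a nonlinear $\cA$ satisfying (R) such that $\overline{\dt+\cA}$ is not onto. Thus the weak convergence in Theorem~\ref{thm:res} cannot be improved.

Let $H=\ell_2$, $D\ge\max\{16,4|\zeta|_1\}$ and
\[
d_n\coloneqq D^n,\quad\mu_n\coloneqq d_1\cdots d_n,\quad\alpha_n\coloneqq d_n-\ii\mu_n,\quad g_n\coloneqq\e^{\ii\mu_nt}\zeta .
\]
Let $\psi$ be $0$ on $[0,\frac14]$, $1$ on $[\frac12,\infty[$ and affine in between. Put $\psi_1(x)\coloneqq1$ and $\psi_{n+1}(x)\coloneqq\psi(d_n|x_n|)$, where $|x_n|$ is the norm in $L_{2,\rho}(\R)$. On $\{x\in X\,;\,\sum\mu_n^2|x_n|^2<\infty\}$ define
\[
(\cA x)_n\coloneqq\alpha_nx_n-\psi_n(x)g_n .
\]
For such $x$ only finitely many $\psi_n(x)$ are non-zero. The mapping $\cA$ is monotone, since $4d_n|w_n||w_{n+1}|\le\frac12d_n|w_n|^2+\frac12d_{n+1}|w_{n+1}|^2$. The equation $x+\cA x=z$ is solved recursively by $x_n=(z_n+\psi_n(x)g_n)/(1+\alpha_n)$. Here $d_n|x_n|\to0$, so $\psi_n(x)=0$ eventually and $x\in\dom\cA$. Thus $\cA$ is maximal monotone.

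To prove (R), let $y=\cA x$. Let $N\ge3$ be minimal with $d_n|x_n|<\e^{-\rho}/4$ for all $n\ge N$. If $N>3$, then $|y|\ge|y_{N-1}|\ge\e^{-\rho}\mu_{N-2}/4-1$. So in any case $\mu_{N-2}\le C(1+|y|)$. The components
\[
r_n\coloneqq(\cA\tau_hx-\tau_hy)_n=\psi_n(x)\tau_hg_n-\psi_n(\tau_hx)g_n
\]
vanish for $n>N$. They satisfy $|r_n|\le Ch\mu_n$, because $|\psi(\e^{\rho h}s)-\psi(s)|\le Ch$ for all $s\ge0$.

Let $\tilde x$ arise from $\tau_hx$ by subtracting $r_n/\alpha_n$ in the components $n=N-1,N$. Then $|\tilde x-\tau_hx|\le Ch$. This correction cancels $r_{N-1}$ and $r_N$, and among the $\psi_n$ it changes only $\psi_N$ and $\psi_{N+1}$, by at most $Chd_N$. As $d_N\le D^2\mu_{N-2}$, we obtain
\[
|\cA\tilde x-\tau_hy|\le Ch\mu_{N-2}\le Ch(1+|y|).
\]
For $z=x+\lambda y$ we compare $\tau_hz$ with $\tilde x+\lambda\cA\tilde x$ and find $|J_\lambda\tau_hz-\tau_hJ_\lambda z|\le Ch(1+|z-J_\lambda z|)$ for $\lambda\le1$. This gives (R).

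Finally, suppose that $\dt u+\cA u=f$ with $u\in V\cap\dom\cA$ and $|f|\le\frac14$. We have $\|(\dt+\alpha_n)^{-1}\|\le1/d_n$ and $(\dt+\alpha_n)g_n=d_ng_n+\e^{\ii\mu_nt}\zeta'$. If $\psi_n(u)=1$, it follows that
\[
|d_nu_n-g_n|\le|\zeta|_1/d_n+|f_n|\le\tfrac12 .
\]
Hence $d_n|u_n|\ge\frac12$ and $\psi_{n+1}(u)=1$. By induction this holds for all $n$, contradicting $u\in\dom\cA$. So the range of $\dt+\cA$ misses a ball.
\end{example}

\section{An application to acoustic waves with a time-dependent boundary condition}

Let $\Omega\subseteq\R^d$ be a bounded Lipschitz domain with outer normal $\mathbf n$, and let $H=L_2(\Omega)\times L_2(\Omega)^d$ over the reals. Let $g:\R\times\partial\Omega\times\R\to\R$ be measurable in the first two variables, and continuous and non-decreasing in the third. We assume that
\[
\alpha s^2\le g(t,x,s)s\le\alpha^{-1}s^2
\]
for some $\alpha>0$. No continuity in $t$ is required. Define $\cA(p,w)\coloneqq(\operatorname{div}w,\operatorname{grad}p)$ for those $p\in L_{2,\rho}(\R;H^1(\Omega))$ and $w\in L_{2,\rho}(\R;H(\operatorname{div},\Omega))$ which satisfy
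\[
w\cdot\mathbf n=g(\cdot,\cdot,p)\quad\text{on }\R\times\partial\Omega .
\]

\begin{thm}
The relation $\cA$ is maximal monotone and satisfies (c). Hence Theorem~\ref{thm:main} applies for all $\cM,\cN$ satisfying (a) and (b).
\end{thm}

\begin{proof}
Let $E\coloneqq L_{2,\rho}(\R;L_2(\partial\Omega))$. For $u=(p,w)$ and $v=(\operatorname{div}w,\operatorname{grad}p)$ with $w\cdot\mathbf n\in E$, Green's formula gives $\ip{u,v}=\ip{p,w\cdot\mathbf n}_E$. So $\cA$ is monotone. Given $(f_1,f_2)\in X$, the problem
\[
\ip{p-f_1,\varphi}+\ip{\operatorname{grad}p-f_2,\operatorname{grad}\varphi}+\ip{g(\cdot,\cdot,p),\varphi}_E=0\qquad(\varphi\in L_{2,\rho}(\R;H^1(\Omega)))
\]
is governed by a continuous and strongly monotone mapping, and so it has a solution $p$. With $w\coloneqq f_2-\operatorname{grad}p$ we get $(1+\cA)(p,w)=(f_1,f_2)$. Thus $\cA$ is maximal monotone.

Let $(u,v,a)\in\cC$ be the limit of finite convex combinations $(u_n,v_n,a_n)$ of the generating triples. Let $\pi_n,\beta_n\in E$ be the Dirichlet trace of the first and the normal trace of the second component of $u_n$. The bounds on $g$ and convexity yield $\alpha|\pi_n|_E^2\le a_n$ and $\alpha|\beta_n|_E^2\le a_n$. By Mazur's lemma we may pass to further convex combinations and assume that $\pi_n\to\pi$ and $\beta_n\to\beta$ in $E$.

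By \eqref{conv} we have $\ip{\pi_n,\beta_n}_E=\ip{u_n,v_n}\le a_n$. Since $K_\eps$ acts in time only, also $\ip{K_\eps u_n,K_\eps v_n}=\ip{K_\eps\pi_n,K_\eps\beta_n}_E$. Letting $n\to\infty$ and then $\eps\to0+$, we conclude that
\[
\ip{K_\eps u,K_\eps v}=\ip{K_\eps\pi,K_\eps\beta}_E\to\ip{\pi,\beta}_E\le a .\qedhere
\]
\end{proof}

\end{document}
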